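# Granger causality by kernel extrapolation and the reconstruction of dynamical networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the recovery, from a single trajectory, of a network of $M$ noisy maps, each an unknown polynomial of order $p$ in at most $d$ saturating inputs. Kernel Granger causality, like sparse regression, works with about $M^p$ features per node. We introduce an index that extrapolates the prediction error of the target to values of the candidate driver lying outside the range of the data. The extrapolated error grows only if the link is direct. We prove that forward selection with this index returns the exact network from $N=O(\theta^{-4}\log M)$ samples in $O(M^2N)$ operations, for every fixed $p$ and $d$; here $\theta$ is the strength of the weakest link. Couplings may be strong and the graph may contain cycles. Stationarity, mixing and faithfulness are not assumed. A bivariate version separates direct from mediated links even when some inputs are unrecorded. The constants are exponential in a power of the inverse noise amplitude. In the statistical query model we show that, with unrecorded drivers allowed, neither this feature nor the exponent 4 can be avoided using $o(M^p)$ queries per node.

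## I. Introduction

Many physical and biological systems are networks of interacting units whose wiring is accessible only through time series. Granger's approach [1] declares a link $j\to i$ when the past of $j$ helps to predict $i$. Marinazzo, Pellicoro and Stramaglia gave it a kernel form [2] and extended it to multivariate data [3]. They found numerically that the inhomogeneous polynomial (IP) kernel reconstructs a network of noisy chaotic maps, given enough samples. With $M$ nodes and a kernel of order $p$, the regression space has dimension of order $M^p$, and the number of samples must exceed it. For short series they turned to pairwise analysis, which confuses direct and mediated links. Recent kernel tests are described in [4,5].

One way to save samples is sparse regression on a library of monomials [6–9]. Pereira, Roque dos Santos and van Strien [10] proved that $O(\log M)$ samples suffice for pairwise polynomial couplings, assuming exponential mixing and an invariant measure close to a product. For interactions of order $p$, these methods process about $M^p$ terms per node. A recent reduction of the library [11] is an approximation for weak coupling and dense hubs. Iterated conditional independence tests [12,13] avoid the library but assume faithfulness, that is, that true links leave a detectable dependence. Pairwise tests are known to suffice for linear processes on a restricted class of acyclic graphs [14].

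A cost whose exponent does not depend on $p$ has been obtained in two neighbouring problems. Andoni, Panigrahy, Valiant and Zhang [15] learn sparse polynomials of independent uniform or Gaussian inputs from correlations with the squared residual; squared responses are also used to screen interactions [16]. Gaitonde, Moitra and Mossel [17] learn higher-order spin systems in time $O(M^2\log M)$ from Glauber dynamics, where sites are updated one at a time. In a network of maps all nodes are updated together, and the inputs of a node are dependent with an unknown law, so neither argument applies.

In this paper we prove that every network of noisy polynomial maps with saturating inputs and bounded in-degree can be reconstructed from $O(\log M)$ samples in time $O(M^2\log M)$ (Theorem 2). To our knowledge, this is the first guarantee for such networks in which the exponent of $M$ is independent of the order of the interactions. The idea is that a polynomial becomes large when one of its own inputs is made large, while any other variable can only reweight its bounded values. The dynamics never applies such large inputs, but Gaussian noise lets us reach them by analytic continuation.

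We take the use of squared residuals from [15], and the use of fresh noise in place of mixing from [18]. Polynomial extrapolation of analytic functions is classical [19]. Causality has also been inferred from extremes that are actually observed [20].

Section II introduces the extrapolation kernel and a bivariate index. Section III contains the multivariate method and the main result, which Section IV applies to coupled maps. Section V gives lower bounds and Section VI our conclusions.

## II. Bivariate causality

### A. The dynamics

Let $\mathcal F_t$ be the history of the system up to time $t$, including unrecorded variables, and let $\mathbb E_t$ denote expectation given $\mathcal F_t$. Every node obeys

$$x_{j,t}=\mu_{j,t}+s_j\tau_{j,t},\qquad |\mu_{j,t}|\le1,\qquad 0<s\le s_j\le 1. \tag{1}$$

The drift $\mu_{j,t}$ is determined by $\mathcal F_{t-1}$. The $\tau_{j,t}$ are standard Gaussians, independent of each other and of $\mathcal F_{t-1}$. We record $M\ge2$ nodes at times $1,\dots,N+1$.

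Nodes act through the saturated values $u_{j,t}=\max(-1,\min(1,x_{j,t}))$. We call node $i$ *polynomial* if

$$\mu_{i,t+1}=f_i(u_t), \tag{2}$$

where $f_i$ has the following properties:

- It is a polynomial of degree at most $p$, with $|f_i|\le1$ when all inputs lie in $[-1,1]$.
- It depends on a set $\mathrm{Pa}(i)$ of at most $d$ nodes, the parents, which may include $i$.
- Each parent occurs in a monomial whose coefficient has modulus at least $\theta$, with $0<\theta\le1$.

Only the bounds $d,p,s,\theta$ are known. Nodes that are not polynomial may have any drift allowed by (1).

For a target $i$ we write $y_t=x_{i,t+1}$, and $\langle\cdot\rangle$ is the average over $t=1,\dots,N$. The norm $\|g\|$ of a polynomial is the sum of the moduli of its coefficients. Thus $|g(u_t)|\le\|g\|$ and $\|gh\|\le\|g\|\,\|h\|$. We set

$$D=\binom{d+p}{p},\qquad B=11^p\sqrt D,\qquad \kappa=5^{-d}B^{-2}(s/2)^{2p}.$$

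The Legendre polynomials satisfy $|P_l|\le1$ on $[-1,1]$ and $0<P_l(z)\le(2z)^l$ for $z\ge1$ [21].

### B. Polynomials of noisy inputs

**Lemma 1.** *Let $g$ have degree at most $p$ and depend on at most $d$ variables.*

*(i) $\|g\|^2\le B^2\int_{[0,1]^d}g^2$.*

*(ii) $\mathbb E_{t-1}\,g(u_t)^2\ge\kappa\|g\|^2$.*

*(iii) For integer $m\ge d/s^2$, $\ \mathbb E_{t-1}\,g(u_t)^{2m}\ge(e^{-3}B^{-2}\|g\|^2)^m$.*

*(iv) Let $R\ge1$, and let $u_j$ occur in a monomial of $g$ whose coefficient has modulus $\gamma$. Then $\|g|_{u_j=z}\|\ge6^{-p}R\gamma$ for some $z\in\{R,2R,\dots,(p+1)R\}$.*

*Proof.* (i) The polynomials $\sqrt{2l+1}\,P_l(2v-1)$ are orthonormal on $[0,1]$. Their coefficients alternate in sign, so their norms are $\sqrt{2l+1}\,P_l(3)\le11^l$. Expand $g$ in at most $D$ products of these polynomials and apply the Cauchy–Schwarz inequality.

(ii) Given $\mathcal F_{t-1}$, write $x_j=\mu_j\pm s_jv_j$ with the sign opposite to that of $\mu_j$. The $v_j$ are independent, with density above $1/5$ on $[0,1]$, and $u_j=x_j$ when $v_j\in[0,1]$. Let $\tilde g$ be $g$ written in the variables $v$. Each $v_j$ is an affine function of $u_j$ of norm at most $2/s$, so $\|g\|\le(2/s)^p\|\tilde g\|$. Now apply (i) to $\tilde g$.

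(iii) The conditional density of each $x_j$ is at least $e^{-3/s^2}$ on $[0,1]$. The expectation is therefore at least $e^{-3m}\int_{[0,1]^d}g^{2m}$. Jensen's inequality and (i) give the claim.

(iv) The Lagrange polynomials for the points $1,\dots,p+1$ have total norm

$$\sum_{l=1}^{p+1}\frac{(p+1)(p+2)}{l+1}\binom p{l-1}\le(p+1)(p+2)2^{p-1}\le6^p.$$

Regard $g$ as a polynomial in the variables other than $u_j$. One of its coefficients is a polynomial $a(u_j)$ containing a nonconstant term of modulus $\gamma$. Interpolating $v\mapsto a(Rv)$ gives $R\gamma\le6^p\max_l|a(lR)|$. ∎

### C. The extrapolation kernel

Fix $R\ge1$ and put $\mathcal Z=\{R,2R,\dots,(p+1)R\}$ and $Z=(p+1)R$. The reproducing kernel of the polynomials of degree at most $n$ on $[-1,1]$ defines the weights

$$w_z(x)=\mathbf 1_{\{|x|\le1\}}\sum_{l=0}^n\left(l+\tfrac12\right)P_l(z)P_l(x),\qquad z\in\mathcal Z. \tag{3}$$

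For any such polynomial $F$ we have $\int w_zF=F(z)$, although $z$ lies outside the interval. Define

$$W=(n+1)^2(2Z)^n,\qquad \rho=\tfrac13e^{-2Z^2/s^2},\qquad \Delta_k=s^{-1}(4Z)^ke^{8Z^2/s^2}(n+1)^22^{-n}.$$

Let $\varphi_t$ be the density of $x_{j,t}$ given $\mathcal F_{t-1}$, for the candidate driver $j$ under consideration. Then $|w_z|\le W$ and $\varphi_t(z)\ge\rho$ for $z\in\mathcal Z$.

**Lemma 2.** *For every polynomial $Q$ of degree at most $k$ and every $z\in\mathcal Z$,*

$$\Big|\int w_z\varphi_tQ-\varphi_t(z)Q(z)\Big|\le\Delta_k\|Q\|.$$

*Proof.* The function $F=\varphi_tQ$ is entire. On the complex circle of radius $4Z$ it is bounded by $K=s^{-1}e^{8Z^2/s^2}(4Z)^k\|Q\|$. By Cauchy's estimates, its Taylor polynomial of degree $n$ at zero differs from $F$ by at most $K(4Z)^{-n}/3$ on $[-1,1]$, and by at most $K4^{-n}/3$ at $z$. The weight reproduces the Taylor polynomial exactly. The error is thus at most

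$$\tfrac23WK(4Z)^{-n}+\tfrac13K4^{-n}\le K(n+1)^22^{-n}. \qquad ∎$$

Both of our indices are ratios of weighted averages, and the following remark controls them. Suppose that, for some $A>0$,

$$|X-\langle\varphi_t(z)Q_t(z)\rangle|\le\rho A/5,\qquad|Y-\langle\varphi_t(z)\rangle|\le\rho/5. \tag{4}$$

Dividing by $\langle\varphi_t(z)\rangle\ge\rho$, we obtain

$$\begin{aligned}X/Y&\le\tfrac32A&&\text{if }Q_t(z)\le A\text{ for all }t,\\ X/Y&>3A&&\text{if }Q_t(z)\ge4A\text{ for all }t.\end{aligned} \tag{5}$$

These bounds hold however the drifts depend on each other or on time.

### D. Direct and mediated links

In this subsection we take

$$m=\lceil d/s^2\rceil,\qquad A=(8m)^m,\qquad R=26\cdot6^pB\sqrt m/\theta.$$

Let $n$ be the least integer with $B^{2m}\Delta_{2mp}\le\rho/10$. Let $T$ be the least positive integer with $W\,\mathbb E[(1+|\tau|)^{2m};\,1+|\tau|>T]\le\rho/20$. The bivariate index is

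$$\beta(j\to i)=\max_{z\in\mathcal Z}\frac{\langle w_z(x_{j,t})\min(y_t^{2m},T^{2m})\rangle}{\langle w_z(x_{j,t})\rangle}. \tag{6}$$

**Theorem 1.** *Let $0<q<1$. There is $c=c(d,p)$ such that, if*

$$N\ge\exp\!\big[c\,\theta^{-2}s^{-4}\log(2/(\theta s))\big]\log(M/q),$$

*the following holds with probability at least $1-q$. For all recorded $j$ and all recorded polynomial $i$, we have $\beta(j\to i)>2A$ if and only if $j\in\mathrm{Pa}(i)$. Some parents of $i$ may be unrecorded nodes obeying (1).*

*Proof.* Define

$$Q_t(x)=\mathbb E_{t-1}\big(f_i|_{u_j=x}(u_t)+s_i\tau_{i,t+1}\big)^{2m}.$$

This polynomial has degree at most $2mp$. Lemma 1(i) gives $\|f_i\|\le B$, and $\mathbb E\tau^{2m}\le(2m)^m$. Hence $\|Q_t\|\le(B+\sqrt{2m})^{2m}\le B^{2m}A$.

Given $\mathcal F_{t-1}$, the variable $x_{j,t}$ is independent of the other inputs and of $\tau_{i,t+1}$. Also $u_{j,t}=x_{j,t}$ wherever the weight is nonzero. Therefore

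$$\mathbb E_{t-1}[w_z(x_{j,t})y_t^{2m}]=\int w_z\varphi_tQ_t.$$

By Lemma 2 this is within $\rho A/10$ of $\varphi_t(z)Q_t(z)$. Truncation at $T$ changes it by at most $\rho/20$.

Let $V_t$ be the summand in the numerator of (6), so that $|V_t|\le WT^{2m}$. Both $V_t-\mathbb E_tV_t$ and $\mathbb E_tV_t-\mathbb E_{t-1}V_t$ are martingale differences. By the Azuma–Hoeffding inequality, each has an average of modulus at most $\rho/40$, except with probability $2\exp(-N\rho^2/(3200W^2T^{4m}))$. The denominator is treated in the same way. A union bound gives (4) for all $i,j,z$ once $N$ exceeds $c(W/\rho)^2T^{4m}\log(M/q)$.

If $j$ is not a parent, then $Q_t\le(1+\sqrt{2m})^{2m}\le A$. If $j$ is a parent, Jensen's inequality in $\tau_{i,t+1}$ and Lemma 1(iii),(iv) give one $z\in\mathcal Z$ such that, for all $t$,

$$Q_t(z)\ge\big(e^{-3}B^{-2}36^{-p}R^2\theta^2\big)^m\ge(32m)^m\ge4A.$$

The classification now follows from (5).

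Finally, at fixed $d$ and $p$ we have $Z=O(1/(\theta s))$, $n=O(Z^2/s^2)$ and $T^2=O(\log(W/\rho)+m\log 2m)$. These give the stated sample size. ∎

## III. Multivariate kernel causality

The bivariate index pays an exponential price for weak links. We avoid it by first removing the contribution of the parents already found, so that the next link is always strong relative to what remains.

### A. The selection strategy

We now take $R=6^{p+1}D/\kappa$ and let $n$ be the least integer with $\Delta_{2p}\le\rho/10$. Neither depends on $\theta$. We assume $M\ge d$, as we may.

For a set $S$ of nodes, let $\hat f$ be the least squares fit of $y_t$ by a polynomial of degree at most $p$ in the inputs from $S$. This is the IP kernel regression of [3], restricted to $S$. With $r_t=y_t-\hat f(u_t)$, we define

$$\delta(j\to i\,|\,S)=\max_{z\in\mathcal Z}\frac{\langle w_z(x_{j,t})\,r_t^2\rangle}{\langle w_z(x_{j,t})\rangle}-\langle r_t^2\rangle. \tag{7}$$

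The index measures how much the prediction error would increase at the virtual value $x_j=z$. For each target $i$ the procedure is as follows.

1. Start from $S=\emptyset$.
2. Add to $S$ the node $j\notin S$ with the largest index (7). Do this $d$ times, refitting each time.
3. Fit $\hat f$ on the final $S$. Return the nodes that occur in a monomial whose coefficient has modulus at least $\theta/2$.

**Theorem 2.** *Let $0<q<1$. There is a constant $C\le\exp[c(d,p)\,s^{-4p-2}\log(2/s)]$ such that, if*

$$N\ge C\,\theta^{-4}\log(M/q), \tag{8}$$

*the following holds with probability at least $1-q$. For every recorded polynomial node $i$ whose parents are all recorded, the procedure returns exactly $\mathrm{Pa}(i)$, and $\|\hat f-f_i\|\le\theta/4$. The whole network takes $O(dpM^2N+(dD^2+pn)MN)$ arithmetic operations.*

### B. Proof of the reconstruction

*Time averages.* Put $\varepsilon=\rho\theta^2/(40W)$. Since $W\ge1/\kappa$, we have $\varepsilon\le\kappa\theta/8$. Let $v_t$ be either 1 or one of the weights $w_z(x_{j,t})/W$, and let $u^\alpha$ be a monomial of degree at most $2p$ in the recorded nodes. Consider the inequalities

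$$|\langle v_tu_t^\alpha-\mathbb E_{t-1}[v_tu_t^\alpha]\rangle|\le\varepsilon,\qquad|\langle v_tu_t^\alpha\tau_{i,t+1}\rangle|\le\varepsilon,\qquad|\langle v_t(\tau_{i,t+1}^2-1)\rangle|\le\varepsilon. \tag{9}$$

In each case the summands are martingale differences whose conditional moment generating function is at most $e^{2\lambda^2}$ for $|\lambda|\le1/4$. Taking $\lambda=\pm\varepsilon/4$ shows that each inequality fails with probability at most $2e^{-N\varepsilon^2/8}$.

There are at most $2(p+1)(M+1)^{2p+2}$ inequalities. All of them therefore hold with probability at least $1-q$ under (8), with $C$ of order $pW^2/\rho^2$. The stated bound on $C$ follows from $Z=c(d,p)s^{-2p}$ and $n=O(Z^2/s^2)$.

From now on we assume (9). By linearity it controls all polynomials at once, including fitted ones. Their coefficients are treated as constants inside $\mathbb E_{t-1}$.

*The regression.* Let $|S|\le d$. Write $f_i=f_S+h$, where $h$ collects the monomials containing a variable outside $S$, and put $b=\hat f-f_S$. Lemma 1(ii) and (9) give

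$$\langle b^2\rangle\ge(\kappa-\varepsilon)\|b\|^2\ge\kappa\|b\|^2/2.$$

The same bound holds for every polynomial of degree at most $p$ in the inputs from $S$, so the fit is unique. The normal equations give

$$\langle b^2\rangle=\langle bh\rangle+s_i\langle b\,\tau_{i,t+1}\rangle\le\langle b^2\rangle^{1/2}\|h\|+\varepsilon\|b\|.$$

Combining the two inequalities,

$$\|b\|\le\sqrt{2/\kappa}\,\|h\|+2\varepsilon/\kappa\le\sqrt{2/\kappa}\,\|h\|+\theta/4. \tag{10}$$

*One selection step.* Suppose that $S$ is a proper subset of $\mathrm{Pa}(i)$. Let $\gamma\ge\theta$ be the largest modulus of a coefficient of $h$, so that $\|h\|\le D\gamma$. The residual is

$$r_t=g(u_t)+s_i\tau_{i,t+1},\qquad g=h-b.$$

The polynomial $g$ depends only on parents of $i$. By (10),

$$\|g\|\le\Gamma:=3D\gamma/\sqrt\kappa,\qquad\text{and}\qquad\Gamma\ge\theta.$$

Fix $j\notin S$ and $z\in\mathcal Z$, and define $Q_t(x)=\mathbb E_{t-1}\big(g|_{u_j=x}(u_t)\big)^2$. This polynomial has degree at most $2p$ and norm at most $\Gamma^2$. As in Section II D, conditional independence gives

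$$\mathbb E_{t-1}[w_z(x_{j,t})g(u_t)^2]=\int w_z\varphi_tQ_t.$$

Put $X=\langle w_z(x_{j,t})(r_t^2-s_i^2)\rangle$ and $Y=\langle w_z(x_{j,t})\rangle$. Expanding $r_t^2$ and using Lemma 2 and (9), we find

$$|X-\langle\varphi_t(z)Q_t(z)\rangle|\le\frac{\rho\Gamma^2}{10}+\varepsilon W(\Gamma+1)^2\le\frac{\rho\Gamma^2}5,$$

because $\Gamma+1\le2\Gamma/\theta$. Similarly, $|Y-\langle\varphi_t(z)\rangle|\le\rho/10+\varepsilon W\le\rho/5$. Thus (4) holds with $A=\Gamma^2$.

The index (7) equals $\max_zX/Y$ plus the term $s_i^2-\langle r_t^2\rangle$, which does not depend on $j$. There are two cases to compare.

- If $j$ is not a parent, $g$ does not contain $u_j$, so $Q_t\le\Gamma^2$. By (5), $\max_zX/Y\le\frac32\Gamma^2$.
- Take a monomial of $h$ whose coefficient has modulus $\gamma$, and a variable $j\notin S$ occurring in it. The monomial has the same coefficient in $g$, since $b$ involves only $S$. Lemma 1(ii),(iv) give one $z$ with $Q_t(z)\ge\kappa\,36^{-p}R^2\gamma^2=4\Gamma^2$ for all $t$. By (5), $\max_zX/Y>3\Gamma^2$.

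The largest index therefore belongs to a missing parent.

*The output.* By induction, $S=\mathrm{Pa}(i)$ after $|\mathrm{Pa}(i)|$ steps, so the final $S$ contains all the parents. Then $h=0$, and (10) gives $\|\hat f-f_i\|\le\theta/4$. Every parent occurs with a coefficient of modulus at least $3\theta/4$, and no other node occurs with one above $\theta/4$. The threshold $\theta/2$ separates them.

The weights are computed once, in $O(pnMN)$ operations. Each step for each target takes $O(D^2N)$ operations for the fit and $O(pMN)$ for the indices. ∎

## IV. Analysis of dynamical networks

### A. Coupled logistic maps

The chaotic networks of [3], with saturated inputs, have

$$f_i=\Big(1-\sum_jc_{ij}\Big)(1-au_i^2)+\sum_jc_{ij}(1-au_j^2).$$

Saturation prevents a large noise fluctuation from sending the orbit to infinity. For $0<a\le2$, $c_{ij}\ge0$ and $\sum_jc_{ij}\le1$, all nodes are polynomial with $p=2$. Theorem 2 applies to every directed graph of bounded in-degree, with any out-degrees. It covers strong coupling, including parameters at which the noiseless maps synchronize.

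For the chain $2\to1\to3$ studied in [3], bivariate Granger causality reports the mediated link $2\to3$. By Theorem 1, the bivariate index (6) rejects that link and keeps the two true ones.

### B. Higher-order interactions

Let $f_i=\theta u_{j_1}\cdots u_{j_p}$, where the distinct inputs are pure noise. The target is uncorrelated with every function of fewer than $p$ of its parents. Forward selection on the reduction of the mean squared error then has no signal at its first step. The index (7) selects a parent at once, and the whole network still costs $O(M^2\log M)$ operations instead of order $M^{p+1}$.

## V. Limited data and limited computation

We now ask whether the factors in (8) are needed. We use the statistical query model [22] and the standard method of nearly orthogonal alternatives [23].

The target is node $M$. An algorithm may request the stationary mean of any function $\Phi(x_t,y_t)$ with $|\Phi|\le1+y_t^2$. It receives the answer with an arbitrary error of modulus at most $\varepsilon$. Thus $\varepsilon^{-2}$ plays the role of the sample size. Up to constant factors, the procedure of Section III reads the data only through $O(M)$ averages of this type per target.

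**Theorem 3.** *Let $p\ge2$ and $d\ge2p$. Suppose an algorithm finds the parents of the target with probability at least $1/2$ in every system to which Theorem 2 applies. As $M\to\infty$ with the other parameters fixed, it needs $\Omega(M^p)$ queries in each of the following cases:*

*(a) $\theta\le s$ and $\varepsilon\ge4\theta^2/s^2$;*

*(b) $\theta\le2^{-p/2}$ and $\varepsilon\ge c_1\exp(-c_2s^{-2/5})$, where $c_1,c_2>0$ depend only on $p$.*

*In (a) all nodes can be taken polynomial; (b) uses unrecorded drivers.*

In each case we construct $J=\Omega(M^p)$ systems with distinct parent sets, indexed by $S$, and a reference law with expectation $\mathbb E_0$. We show that any query satisfies $|\mathbb E_S\Phi-\mathbb E_0\Phi|>\varepsilon$ for at most $K$ systems, with $K$ independent of $M$.

This suffices. Answer each query by $\mathbb E_0\Phi$ whenever that is allowed. After $L$ queries, the probability of success for a uniformly random $S$ is at most $(LK+1)/J$. Hence $L\ge(J/2-1)/K$.

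All noise amplitudes below equal $s$. The coordinate $x_{M,t}$ is independent of the other arguments of $\Phi$, and its law does not depend on $S$, so we average it out.

### A. Weak links

Let the first $M-1$ nodes be pure noise. For a set $S$ of $p$ of them, put $v_S=\prod_{j\in S}u_j$ and $f_M=\theta v_S$. In the reference law $f_M=0$.

The likelihood ratios $\ell_S=\exp(\theta v_Sy/s^2-\theta^2v_S^2/(2s^2))$ satisfy

$$\mathbb E_0\,\ell_S\ell_{S'}=\mathbb E_0\exp(a\,v_Sv_{S'}),\qquad a=\theta^2/s^2\le1.$$

For $S\ne S'$, the product $v_Sv_{S'}$ is symmetric and bounded by 1. The functions $\ell_S-1$ therefore have inner products in $[0,a^2]$, and squared norms at most $2a$. Also $\mathbb E_0\Phi^2\le6$.

Suppose that $K\ge1$ systems deviate by more than $\varepsilon$. Summing the deviations with suitable signs and applying the Cauchy–Schwarz inequality gives

$$K^2\varepsilon^2<6(2aK+a^2K^2).$$

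For $\varepsilon\ge4a$ this implies $K<1.2/a$, which proves (a).

The factor $\log M$ is needed by any method at all. Two of these systems differ in Kullback–Leibler divergence by at most $2a$ per time step. For large $M$, Fano's inequality gives $N=\Omega(s^2\theta^{-2}\log M)$.

### B. Weak noise

We first show that small noise is compatible with an almost prescribed smooth law of the inputs.

**Lemma 3.** *Let $G_0,\dots,G_l$ be real polynomials on $\mathbb R^k$. Suppose that $\Omega=\{G_1>0,\dots,G_l>0\}$ lies in $[-1,1]^k$, that $G_0$ has no zero on its closure, and that*

$$\psi=|G_0|\exp\Big(-\sum_{a=1}^l1/G_a\Big)\mathbf 1_\Omega$$

*is a probability density. Then there is a random $\mu\in\Omega$ such that the density of $\mu+s\tau$ is within $O(\eta)$ of $\psi$ in $L^1$, where $\eta=\exp(-c's^{-2/5})$. The constants do not depend on $s$.*

*Proof.* We may assume that $s$ is small. Put $h=s^{2/5}$ and $\Omega_h=\{G_1\ge h,\dots,G_l\ge h\}$. The mass of $\psi$ outside $\Omega_{3h}$ is $O(e^{-1/(3h)})$.

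Let $x\in\Omega_h$, and let $\zeta$ be a complex vector with all $|\zeta_b|\le ch^2$. The displacement $\zeta$ changes each $G_a$ by $O(ch^2)$, and hence each $1/G_a$, $a\ge1$, by $O(c)$. For a small constant $c$, the density $\psi$ thus continues analytically to this polydisc, with $|\psi(x+\zeta)/\psi(x)-1|\le1/2$.

Let $\tau'$ be a second standard Gaussian vector, and define

$$g(x)=\mathbf 1_{\Omega_h}(x)\,\mathrm{Re}\,\mathbb E\big[\psi(x+\mathrm is\tau');\ \max_b|s\tau'_b|\le ch^2\big].$$

Then $0\le g\le3\psi/2$. The event $\mathcal E=\{\max_b|s\tau_b+\mathrm is\tau'_b|\le ch^2\}$ fails with probability at most $k\,e^{-c^2h^4/(2s^2)}=O(\eta)$.

For $x\in\Omega_{2h}$, the mean value property in each complex coordinate gives

$$\mathbb E\,g(x+s\tau)=\mathrm{Re}\,\mathbb E[\psi(x+s\tau+\mathrm is\tau');\mathcal E]+O(\eta)=\psi(x)+O(\eta).$$

Outside $\Omega_{2h}$ both sides have mass $O(\eta)$. Indeed, $g$ has mass $O(\eta)$ outside $\Omega_{3h}$, and on $\mathcal E$ the noise cannot move a point of $\Omega_{3h}$ out of $\Omega_{2h}$. Hence $\int g=1+O(\eta)$, and we take $g/\int g$ as the density of $\mu$. ∎

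Group the first $M-1$ nodes into pairs $\zeta_k=x_{2k-1}+\mathrm ix_{2k}$; a leftover node is pure noise. For a set $S$ of $p$ pairs, let

$$f_M=2^{-p/2}\,\mathrm{Re}\prod_{k\in S}(u_{2k-1}+\mathrm iu_{2k}).$$

This polynomial has degree $p$ and $2p$ parents. It is bounded by 1, and its nonzero coefficients have modulus $2^{-p/2}$.

On the annulus $\mathcal A=\{1/2<|\zeta|<3/4\}$, define the density

$$\psi_1\propto\exp\big[-1/\big((|\zeta|^2-\tfrac14)(\tfrac9{16}-|\zeta|^2)\big)\big].$$

On $(-v_0,v_0)$, with $v_0=2^{-p-1}$, define the density $\lambda(v)\propto\exp[-1/(v_0^2-v^2)]$. Put

$$\Pi=\prod_{k\in S}\zeta_k,\qquad\omega=\pi\,\lambda(\mathrm{Re}\,\Pi)\,|\mathrm{Im}\,\Pi|.$$

If all $\zeta_k$, $k\in S$, lie in $\mathcal A$, then $|\Pi|>2v_0$. Averaging over the phase $\alpha$ of any one of them, and substituting $v=\mathrm{Re}\,\Pi$, gives

$$\frac1{2\pi}\int_0^{2\pi}\omega\,H(\mathrm{Re}\,\Pi)\,d\alpha=\int\lambda(v)H(v)\,dv \tag{11}$$

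for every bounded $H$. So $\psi_S=\omega\prod_{k\in S}\psi_1(\zeta_k)$ is a probability density. Under it, the output of $f_M$ is independent of every proper subset of the pairs.

Both $\psi_1$ and $\psi_S$ have the form required by Lemma 3. We let unrecorded variables draw the drifts afresh at each time, as follows.

- The block $S$ has a density within $O(\eta)$ of $\psi_S$.
- Every other pair independently has a density $\nu$ within $O(\eta)$ of $\psi_1$. By averaging over rotations, we take $\nu$ rotation invariant.

Let $\phi$ be the density of $s\tau$, and let $p_0(y)=\int\lambda(v)\phi(y-2^{-p/2}v)\,dv$. In the reference law, all pairs have density $\nu$, the output $y$ has density $p_0$, and all of these are independent. Define

$$b_S=\mathbf 1_{\{\zeta_k\in\mathcal A\ \forall k\in S\}}\left(\frac{\omega\,\phi(y-2^{-p/2}\mathrm{Re}\,\Pi)}{p_0(y)}-1\right).$$

By (11), $b_S$ averages to zero over the phase of any pair in $S$. The $b_S$ are therefore centred and mutually orthogonal under the reference law. Their norms are finite and independent of $M$, since on $\mathcal A^p$ the weight $\omega$ is bounded and $\phi/p_0\le e^{(2|y|+1)/s^2}$.

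Replacing $\nu$ by $\psi_1$ in the $p$ pairs of $S$ turns the reference law, reweighted by $1+b_S$, into the law with inputs $\psi_S$ and output $f_M+s\tau$. This replacement and Lemma 3 each cost $O(\eta)$ in $L^1$. The factor $1+y^2$ has conditional mean at most 3 throughout. Hence

$$\mathbb E_S\Phi-\mathbb E_0\Phi=\mathbb E_0[b_S\Phi]+O(\eta),$$

with a constant depending only on $p$. Choose $c_1,c_2$ so that the last term is at most $\varepsilon/2$. Bessel's inequality then gives $K\le4\,\mathbb E_0b_S^2\,\mathbb E_0\Phi^2/\varepsilon^2$, which is bounded independently of $M$. This proves (b). ∎

## VI. Discussion

We have shown that polynomial kernel causality does not require the full feature space of the network. Regressions on at most $d$ nodes, guided by an extrapolated prediction error, recover all links from $O(\log M)$ samples in $O(M^2\log M)$ operations. The visibility of every parent is proved from the form of the dynamics, where conditional independence methods assume it.

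The gain concerns the scaling with $M$ when products of different nodes may occur. If the couplings are known to be additive, the library already has only $O(M)$ terms per node. Moreover, (10) shows that a regression on the correct set needs averages only to accuracy of order $\theta$. The accuracy $\theta^2$ is the price of finding that set quickly, and Theorem 3(a) shows that statistical query methods must pay it.

Our constants are very large. At the noise amplitude $s=0.01$ used in [3], the bounds are far beyond practical sample sizes, and we make no claim about numerical performance. Theorem 3(b) shows that an exponential dependence on a power of $1/s$ is unavoidable for fast statistical query methods when unrecorded drivers are allowed, but the powers in our upper and lower bounds do not match. It remains open whether fully recorded networks admit a polynomial dependence on $1/s$. Targets with longer memory, and non-Gaussian noise, are also not covered by our proofs.
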